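# Learning Optimal Auctions from Every Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a seller facing several bidders for several items can learn a revenue-optimal dominant-strategy auction from samples, with no assumption on the distribution of values. This was known to be possible for one buyer and one item. We show that it is possible in general if the auction may use lotteries. A single algorithm, whose output is always exactly truthful and feasible, has revenue that converges almost surely to the optimum for every distribution, including correlated and unbounded ones. For deterministic auctions we show that it is impossible, already with three additive bidders and two items. The positive result rests on an approximation theorem: outside a set of small probability, every truthful auction is uniformly close to a truthful auction whose rules are polynomials.

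## 1 Introduction

A seller who sees more and more past bidders should be able to run better and better auctions. Most work on this topic seeks a number of samples that suffices for a whole class of distributions. It therefore has to restrict the class, usually by assuming independent bidders with bounded or regular values. We study a more basic question. Suppose the distribution is fixed but arbitrary. Can the seller reach the optimal revenue at all, as the sample grows?

We call an auction *truthful* if it is dominant-strategy incentive compatible and individually rational, and its payments are nonnegative. Allocations may be lotteries, and bidders are risk neutral. We write $\mathrm{OPT}(\mu)$ for the supremum of the expected revenue of truthful auctions under the distribution $\mu$.

**Definition 1.** A *learner* maps $N$ independent samples from $\mu$ to a truthful auction. It is *consistent* if, for every $\mu$, the expected revenue of its output tends to $\mathrm{OPT}(\mu)$ as $N\to\infty$.

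For classification and regression, consistent learners have been known since Stone [Sto77].

### Starting point: one buyer and one item

Hanneke, Kalavasis, Moran and Velegkas [HKMV26] recently gave a consistent learner for one buyer and one item. In that setting it suffices to post a price, and their learner picks the empirically best price below a slowly growing cap.

With several bidders and several items, the form of an optimal auction is unknown. To our knowledge, the existence of a consistent learner was open in this setting. We settle it.

### Beyond one buyer: ties and feasibility

A truthful auction offers each bidder a menu that depends on the other bids. The bidders' choices must be jointly feasible at every profile, including profiles that never appear in the sample. An optimal auction may achieve this by making a bidder exactly indifferent and then breaking the tie in the way that suits the other bidders.

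If the distribution has a density, ties have probability zero, and one can smooth an auction by averaging it over small translations of the bids. Many distributions have no density, for instance when values have atoms or are determined by a few common factors. Ties may then carry a constant share of the revenue, and smoothing destroys them. The usual remedy for a single buyer is to discount all prices slightly. With several bidders this changes what one bidder takes without changing what the others take, so it can sell an item twice.

### Deterministic auctions: a negative result

For deterministic auctions this difficulty cannot be overcome. Let $\mathrm{OPT}_{\det}(\mu)$ be the optimal revenue of deterministic truthful auctions.

**Theorem 1.** *Consider three additive bidders and two items. For every learner that outputs deterministic auctions, there is a distribution $\mu$ on $[0,3]^6$ such that, for every $N$, the revenue of the output is almost surely at most $\mathrm{OPT}_{\det}(\mu)-1/500$.*

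One distribution defeats the learner at all sample sizes. The learner may use a random seed, so lotteries over deterministic truthful auctions (universally truthful auctions) do not help.

### Randomized auctions: an approximation theorem

Our main technical result is that lotteries remove the difficulty. A *polynomial auction* is a truthful auction in which, on a box $[0,H]^d$ of bid profiles, each bidder's utility is a polynomial in all the bids (Definition 4.1). Its allocations and payments on the box are then polynomials too. For a fixed box and degree, these auctions form a finite-dimensional convex set.

**Theorem 2.** *Let $(x,p)$ be a truthful auction on a domain $T$, let $\mu(T)=1$, and let $\delta>0$. There are an integer $H$ and a compact set $K\subseteq T\cap[0,H]^d$ with $\mu(K)\ge1-\delta$ such that the following holds. For every $\gamma>0$, some polynomial auction with box $[0,H]^d$ has all its allocations and payments within $\gamma$ of those of $(x,p)$ at every profile in $K$.*

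The theorem covers any number of bidders and items, with additive, unit-demand or arbitrary combinatorial valuations. The given auction need only be measurable, and need only be defined on a product of type spaces that carries $\mu$. The approximating auction is truthful for all nonnegative bids.

Curry, Sandholm and Dickerson [CSD23] asked for a parametrized family of auctions that handles many bidders and items, is exactly truthful, and is rich enough to represent the optimum. Theorem 2 proves that polynomial auctions are such a family, up to arbitrarily small error, for every distribution.

The proof offers each bidder a finite menu built from *anchors*, which are profiles at which we record the outcome of the given auction. We sort the anchors into classes with nearly equal allocations, and we discount earlier classes much more than later ones. All bidders then choose from the same class, unless the distance from the profile to some class falls in a critical interval. Averaging over many disjoint choices of these intervals makes disagreement rare at *every* profile. A slight scaling of the allocations then restores exact feasibility.

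### Arbitrary distributions: a learning algorithm

Maximizing empirical revenue over polynomial auctions of slowly growing degree now gives our main result.

**Theorem 3.** *There is a learner such that, for every distribution $\mu$, the revenue of its output converges to $\mathrm{OPT}(\mu)$ almost surely and in expectation. This includes the case $\mathrm{OPT}(\mu)=\infty$.*

For one buyer with bounded values, the error can be made $o(N^{-1/2})$ [HKMV26]. With two correlated bidders no rate is possible, so Theorem 3 cannot be made quantitative without further assumptions.

**Theorem 4.** *Consider two bidders and one item. For every learner and every positive sequence $a_N\to0$, there is a distribution on $[0,1]^2$ for which the learner's expected revenue is below $\mathrm{OPT}-a_N$ for infinitely many $N$.*

### Open Problems

Theorem 1 uses three bidders, and we do not know whether deterministic multi-item auctions for two bidders can be learned consistently. Our learner solves finite-dimensional convex programs, but we make no claim about its running time. It would also be useful to identify natural classes of correlated distributions for which polynomial auctions of low degree are nearly optimal.

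### 1.1 Additional related work

The sample complexity of single-item auctions with independent bidders was studied by Cole and Roughgarden [CR14] and settled up to logarithmic factors by Guo, Huang and Zhang [GHZ19]. For many items, [GW21] and [BCD20] learn near-optimal auctions for independent bidders with bounded values. In the dominant-strategy case their multi-bidder auctions are only approximately truthful. For correlated bidders, [FHHK14] and [ACLS22] use samples to design Bayesian mechanisms on finite type spaces. Guo, Liu and Conitzer [GLC26] train deterministic single-item auctions for distributions with a continuous positive density.

Babaioff, Frey and Nisan [BFN24] proved that no uniform sample bound exists for maximizing gains from trade with correlated values. Their device is to let one agent's value identify the values of the others, and both of our lower bounds use it. The rest of the proof of Theorem 4 is the standard argument for slow rates, going back to Devroye [Dev82].

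Among trainable families of auctions, those of [DFN+24] either have one bidder, have one item, or are approximately truthful. The affine maximizers of [CSD23] are truthful but are not fully expressive. GemNet [WJP24] is exactly truthful for many bidders and items, and obtains feasibility by adjusting the prices of trained menus. We are not aware of a proof that the adjusted menus approach the optimal revenue.

Three ingredients of our construction are standard. Truthful rules are subgradients of convex utilities [Roc87]. A small strictly convex term makes incentives strict, as in [FKKV13]. Averaging over disjoint boundary regions is the shifting idea of [HM85].

## 2 Model and Notation

There are $n$ bidders. Bidder $i$ has a type $v_i\in\mathbb R_{\ge0}^{d_i}$ and has value $v_i\cdot x_i$ for an allocation $x_i\in[0,1]^{d_i}$. Let $d=\sum_i d_i$. We call $v_{-i}$, the vector of the other bids, the *context* of bidder $i$. When $n=1$ there is a single context. We write $|\cdot|$ for the Euclidean norm and $\mathbf 1$ for the all-ones vector. Inequalities between vectors are coordinatewise.

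### 2.1 Truthful Auctions

The feasible allocations form a compact convex set $X\subseteq[0,1]^d$. We assume that $X$ is downward closed, meaning that $0\le y\le x\in X$ implies $y\in X$. We also assume that $\kappa\mathbf 1\in X$ for some $\kappa>0$.

For additive bidders, $x_{ij}$ is the probability that bidder $i$ receives item $j$, and $X$ is given by $\sum_i x_{ij}\le1$ for each $j$. For general combinatorial valuations, each bidder has one coordinate per nonempty bundle, and $X$ is the convex hull of the feasible assignments.

**Definition 2.1.** A *domain* is a product $T=\prod_iT_i$ of Borel sets $T_i\subseteq\mathbb R_{\ge0}^{d_i}$. An *auction* on $T$ is a pair of Borel maps $x:T\to X$ and $p:T\to\mathbb R_{\ge0}^n$. It is *truthful* if for all $i$, all $v\in T$ and all $t\in T_i$,
$$u_i(v):=v_i\cdot x_i(v)-p_i(v)\ \ge\ \max\{0,\ v_i\cdot x_i(t,v_{-i})-p_i(t,v_{-i})\}.$$
It is *deterministic* if $x$ takes values in $\{0,1\}^d$.

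In a truthful auction, two reports that receive the same allocation in the same context pay the same price.

### 2.2 Revenue and Learning

Let $\mu$ be a Borel probability measure on $\mathbb R_{\ge0}^d$. The revenue of an auction is $\mathbb E_\mu[\sum_ip_i(v)]$. The benchmark $\mathrm{OPT}(\mu)$ is the supremum of this quantity over all domains $T$ with $\mu(T)=1$ and all truthful auctions on $T$.

A learner receives $N$ independent samples from $\mu$ and possibly a random seed. It must output an auction that is truthful on all of $\mathbb R_{\ge0}^d$. We require the outcome to be jointly Borel in the sample, the seed and the bids.

## 3 Impossibility of Learning Deterministic Auctions

In this section we prove Theorem 1. We construct distributions under which a good deterministic auction must set one price difference exactly equal to an unknown function of the third bid.

### 3.1 A Family of Distributions

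The items are $A$ and $B$, and a type lists the values for $A$ and for $B$. Fix $\tau=10^{-4}$ and a continuous function $\theta:[0,\tau]\to[0,\tau]$.

To sample from $\mu_\theta$, draw $z$ uniformly from $[0,\tau]$ and $s$ uniformly from $\{0,1\}$. Bidder 3 has type $(z,0)$. Bidder 1 has type
$$t_s=\left(\tfrac12+\theta(z)+s\tau,\ \ \tfrac12+s\tau\right).$$
Bidder 2's type is drawn according to the following table.

| Profile | Probability given $z,s$ | Type if $s=0$ | Type if $s=1$ | Target revenue |
|---|---|---|---|---|
| low | $0.495$ | $(1,0)$ | $(0,1)$ | $3/2$ |
| high | $0.495$ | $(1,3)$ | $(3,1)$ | $4$ |
| middle | $0.01$ | $(2,2)$ | $(2,2)$ | $3/2$ |

Let $R$ be the expected target revenue.

**Lemma 3.1.** $\mathrm{OPT}_{\det}(\mu_\theta)\ge R$.

*Proof.* Bidder 3 receives nothing. If his bid is not of the form $(z,0)$ with $z\in[0,\tau]$, nothing is sold. Otherwise we offer the following menus, in which a bidder may take one option or decline. In contexts that are not listed, nothing is offered.

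- Against $t_0$, bidder 2 may buy $A$ for $1$ or both items for $4$. Against $t_1$, he may buy $B$ for $1$ or both items for $4$.
- Against $(1,0)$, bidder 1 may buy $B$ for $\frac12$. Against $(0,1)$, he may buy $A$ for $\frac12$. Against $(2,2)$, he may buy $A$ for $\frac12+\theta(z)$ or $B$ for $\frac12$.

Against $(2,2)$, both $t_0$ and $t_1$ are indifferent between $A$ and $B$. We give $B$ to $t_0$ and $A$ to $t_1$. All other ties are broken toward the highest price. Every bidder receives a best option from his menu, so the auction is truthful.

Both menus are nonempty only when $v_1\in\{t_0,t_1\}$ and $v_2\in\{(1,0),(0,1),(2,2)\}$. At the low and middle profiles, bidder 2 takes $A$ and bidder 1 takes $B$ if $s=0$, and the reverse if $s=1$. At the two remaining profiles, bidder 2 declines. Hence the auction is feasible, and it meets every target in the table. ∎

### 3.2 Good Auctions Need an Exact Tie

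Say that a deterministic truthful auction *matches* $\theta$ at $z$ if, in the context $((2,2),(z,0))$, bidder 1 receives exactly $B$ with type $t_0$ and exactly $A$ with type $t_1$.

Suppose that it does, and let $P_A,P_B$ be the prices of these bundles in this context. Truthfulness for $t_0$ gives $P_A-P_B\ge\theta(z)$, and truthfulness for $t_1$ gives the reverse inequality. So a given auction can match at most one value of $\theta(z)$ at a given $z$.

**Lemma 3.2.** *If a deterministic truthful auction does not match $\theta$ at $z$, then its expected revenue conditional on $z$ is at most $R-1/500$.*

*Proof.* Revenue never exceeds the welfare of the allocation. It is therefore at most $\frac32+2\tau$ at low profiles, and at most $4$ at the other profiles.

Suppose first that one of the four low or high profiles misses its target by at least $\frac14$. The conditional revenue is then at most
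$$R+2\tau-\tfrac{0.495}{2}\cdot\tfrac14+0.01\cdot\tfrac52<R-\tfrac1{500}.$$

Now suppose that none does, and take $s=0$. At the low profile the revenue exceeds $\frac54$, so bidder 2 receives exactly $A$, at a price of at most $1$. At the high profile the revenue exceeds $\frac{15}4$, so he receives both items and pays more than $\frac{15}4$. Since type $(1,3)$ does not prefer $B$ alone, $B$ costs more than $\frac{11}4$ if it is offered. It follows that type $(2,2)$ receives exactly $A$ and pays at most $1$. In the same way, when $s=1$ he receives exactly $B$ and pays at most $1$.

Each middle profile therefore yields at most $\frac32+2\tau$. Since the auction does not match, bidder 1 receives nothing at one of them, and that profile yields at most $1+\tau$. The conditional revenue is at most $R+2\tau-\frac{0.01}2\cdot\frac12<R-\frac1{500}$. ∎

*Proof of Theorem 1.* Let $W$ be a standard Brownian motion, let $\Phi$ be the Gaussian distribution function, and put $\theta(z)=\tau\Phi(W(z))$. Fix $N$, and let $z_1,\dots,z_N$ be bidder 3's values in the sample. The learned auction depends on $W$ only through $W(z_1),\dots,W(z_N)$.

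Draw a fresh $z$, which almost surely differs from $0,z_1,\dots,z_N$. Conditional on $z$, the sample and the seed, $W(z)$ is a nondegenerate Gaussian. Hence the learned auction matches $\theta$ at $z$ with probability zero.

By Fubini's theorem and a countable union over $N$, there is one path $W$ with the following property. For every $N$, almost surely, the learned auction matches $\theta$ only on a null set of $z$. Lemmas 3.1 and 3.2 complete the proof. ∎

## 4 Approximating Truthful Auctions by Polynomial Auctions

In this section we prove Theorem 2. We first restrict the given auction to compact sets on which it has some continuity. We then build menus that reproduce it on a neighborhood of $K$ and are nearly feasible everywhere. Finally we smooth these menus.

### 4.1 Polynomial Auctions

Write $\nabla_i$ for the gradient with respect to $v_i$.

**Definition 4.1.** For positive integers $H$ and $k$, let $\mathcal P(H,k)$ be the set of tuples $g=(g_1,\dots,g_n)$ of polynomials on $\mathbb R^d$, of degree at most $k$, that satisfy the following on $[0,H]^d$:

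1. $g_i$ is convex in $v_i$;
2. $g_i(0,v_{-i})=0$;
3. $(\nabla_1g_1(v),\dots,\nabla_ng_n(v))\in X$.

The *polynomial auction* of $g$ is defined as follows. On $[0,H]^d$, let $x_i=\nabla_ig_i$ and $p_i=v_i\cdot x_i-g_i$. If exactly one bidder $i$ bids outside $[0,H]^{d_i}$, he receives the allocation and payment of his best report in $[0,H]^{d_i}$, taking the lexicographically first in case of a tie. The other bidders then receive and pay nothing. If two or more bidders bid outside their boxes, nothing is sold.

**Lemma 4.2.** *Every polynomial auction is a truthful auction on $\mathbb R_{\ge0}^d$. On $[0,H]^d$ its total payment lies in $[0,dH]$.*

The short proof is in Appendix A.

### 4.2 A Compact Core

For the rest of the section, fix a truthful auction $(x,p)$ on $T$, a distribution $\mu$ with $\mu(T)=1$, and $\delta\in(0,1)$.

**Lemma 4.3.** *There are compact sets $Q_i\subseteq T_i$, $C_i\subseteq\prod_{j\ne i}Q_j$ and $K\subseteq Q:=\prod_iQ_i$ such that:*

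1. *$\mu(K)\ge1-\delta$, and $v_{-i}\in C_i$ for all $v\in K$ and all $i$;*
2. *$x$ and $p$ are continuous on $K$;*
3. *$u_i$ is continuous on $Q_i\times C_i$ for every $i$.*

This follows from Lusin's theorem, as shown in Appendix A. The lemma does not make the allocation rule continuous outside $K$, which is why the next step is needed.

Fix an integer $H\geq 1$ with $Q\subseteq[0,H]^d$, and define
$$\omega(s)=\max_i\ \sup\{|u_i(t,a)-u_i(t,a')|:\ t\in Q_i,\ \ a,a'\in C_i,\ \ |a-a'|\le s\}.$$
This function is finite and nondecreasing, and $\omega(s)\to0$ as $s\to0$.

For a set $I$ of at least two bidders, let
$$E_I=\{v\in\mathbb R^d:\ v_{-i}\in C_i\text{ for all }i\in I\}.$$
The contexts of two different bidders together contain all coordinates, so $E_I$ is a compact subset of $Q$.

**Lemma 4.4.** *For every $\rho>0$ there is $\rho'>0$ with the following property. If $|I|\ge2$ and $w\in\mathbb R^d$ satisfies $\operatorname{dist}(w_{-i},C_i)\le\rho'$ for all $i\in I$, then some point of $E_I$ is within $\rho$ of $w$.*

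*Proof.* Otherwise there are a fixed $I$ and a sequence of counterexamples $w$ with $\rho'\to0$. The sequence is bounded because $|I|\ge2$. Any limit point lies in $E_I$, which is a contradiction. ∎

### 4.3 Menus That Agree

The next proposition is the main step. It is convenient to let bids range over all of $\mathbb R^d$.

**Proposition 4.5.** *For every $\varepsilon\in(0,1)$ there are $r\in(0,\varepsilon]$ and bounded Borel maps $y:\mathbb R^d\to[0,2]^d$ and $q:\mathbb R^d\to\mathbb R^n$ with the following properties. Write $U_i(w)=w_i\cdot y_i(w)-q_i(w)$.*

1. *(Incentives.) For all $w$ and $t$, we have $U_i(w)\ge w_i\cdot y_i(t,w_{-i})-q_i(t,w_{-i})$ and $0\le U_i(0,w_{-i})\le\varepsilon$.*
2. *(Near feasibility.) For every $w$ there is $z\in X$ with $y(w)\le z+3\varepsilon\mathbf 1$.*
3. *(Agreement near $K$.) If $v\in K$ and $|w-v|\le r$, then $(y(w),q(w))$ is within $3\varepsilon$ of $(x(v),p(v))$ in every coordinate.*

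The rest of this subsection proves the proposition.

**Options.** Put $\eta=\varepsilon/(dH^2)$. Let $v\in Q$ satisfy $v_{-i}\in C_i$. In the context $w_{-i}$, the *option of $v$ with discount $b$* gives bidder $i$ the allocation $x_i(v)+\eta v_i$ at the price
$$p_i(v)+\tfrac\eta2|v_i|^2+\tfrac\eta2|w_{-i}-v_{-i}|^2+\omega(2|w_{-i}-v_{-i}|)-b .$$
The price does not depend on $w_i$. The utility of this option for type $w_i$ is $S_i(w;v)+b+\frac\eta2|w_i|^2$, where
$$S_i(w;v)=w_i\cdot x_i(v)-p_i(v)-\tfrac\eta2|w-v|^2-\omega(2|w_{-i}-v_{-i}|).$$

Define $\varphi(s)=2\sqrt d\,s+2\omega(2s)+\frac\eta2s^2$. This function is increasing and tends to $0$ as $s\to0$. The next lemma says that, before discounts, an option from a very close profile beats an option from a distant one.

**Lemma 4.6.** *Let $v,v'\in Q$ satisfy $v_{-i},v'_{-i}\in C_i$. For every $w\in\mathbb R^d$,*
$$S_i(w;v)\ge-\varphi(|w-v|)\qquad\text{and}\qquad S_i(w;v')\le S_i(w;v)+\varphi(|w-v|)-\tfrac\eta2|w-v'|^2 .$$

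*Proof.* Let $s=|w-v|$, $a=|w_{-i}-v_{-i}|\le s$ and $a'=|w_{-i}-v'_{-i}|$. The first inequality follows from $u_i(v)\ge0$ and $|x_i(v)|\le\sqrt d$.

For the second, we use truthfulness in the context $v'_{-i}$ and then the definition of $\omega$:
$$\begin{aligned}
w_i\cdot x_i(v')-p_i(v')&\le u_i(v_i,v'_{-i})+\sqrt d\,s\\
&\le u_i(v)+\omega(a+a')+\sqrt d\,s\\
&\le w_i\cdot x_i(v)-p_i(v)+2\sqrt d\,s+\omega(2a)+\omega(2a').
\end{aligned}$$
The last step uses $\omega(a+a')\le\omega(2\max\{a,a'\})$. Now subtract $\frac\eta2|w-v'|^2+\omega(2a')$ from both sides, and substitute
$$w_i\cdot x_i(v)-p_i(v)=S_i(w;v)+\tfrac\eta2s^2+\omega(2a).\qquad∎$$

**Classes.** Partition $X$ into finitely many cells, each of diameter at most $\varepsilon$ in every coordinate. A *class* is a nonempty set of profiles together with a set of bidders, called its *audience*. There are two kinds.

- For each cell, the set $\{v\in K:x(v)\in\text{cell}\}$ is a *top class*. Its audience is the set of all bidders.
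- For each cell and each $I$ with $|I|\ge2$, the set $\{v\in E_I:x(v)\in\text{cell}\}$ is a class with audience $I$.

List the classes as $F_1,\dots,F_{c^*}$, with audiences $I_1,\dots,I_{c^*}$. The top classes come first, and the rest follow in order of nonincreasing audience size. Note that $v_{-i}\in C_i$ whenever $v\in F_c$ and $i\in I_c$. Put $L=\lceil c^*/\varepsilon\rceil$.

**Scales.** We choose radii $\rho_1>\rho_2>\cdots$ and set $b_\ell=\frac\eta4\rho_\ell^2$. Choose $\rho_1\le\varepsilon$ so small that $\varphi(\rho_1)\le\varepsilon$, and that every coordinate of $x$ and $p$ changes by at most $\varepsilon$ between points of $K$ at distance at most $2\rho_1$. Given $\rho_\ell$, choose $0<\rho_{\ell+1}\le\rho_\ell/2$ so small that
$$\varphi(\rho_{\ell+1})+b_{\ell+1}<b_\ell,\tag{1}$$
and that Lemma 4.4 holds with $\rho=\rho_\ell/2$ and $\rho'=\rho_{\ell+1}$.

Put $r=\rho_{c^*L+2}$. For each class choose a finite set of *anchors* $G_c\subseteq F_c$ such that every point of $F_c$ is within $r$ of $G_c$.

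**Menus.** We define one system of menus for each $j\in\{1,\dots,L\}$. In system $j$, class $c$ has *level* $\ell(c)=(c-1)L+j$. Levels increase with $c$ and are at most $c^*L$.

Bidder $i$ is *active* at $w$ if $\operatorname{dist}(w_{-i},C_i)\le r$. Every bidder is offered the null option, which allocates nothing and costs nothing. An active bidder $i$ is also offered, for each class $c$ with $i\in I_c$ and each $v\in G_c$, the option of $v$ with discount $b_{\ell(c)}$. Each bidder takes a best option, with ties broken by a fixed order.

Say that class $c$ is *near* $w$ if $\operatorname{dist}(w,G_c)\le\rho_{\ell(c)+1}$, and *far* from $w$ if $\operatorname{dist}(w,G_c)>\rho_{\ell(c)}$. System $j$ is *clean* at $w$ if every class is near or far.

**Lemma 4.7.** *Suppose that class $c$ is near $w$, and that bidder $i\in I_c$ is active at $w$. Then he chooses an anchor $v'$ of some class $c'\le c$, and $|w-v'|\le\rho_{\ell(c')}$.*

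*Proof.* Write $\ell=\ell(c)$, and take $v\in G_c$ with $|w-v|\le\rho_{\ell+1}$. By Lemma 4.6 and (1), the option of $v$ has utility at least $b_\ell-\varphi(\rho_{\ell+1})>0$. So the bidder does not take the null option.

Suppose that he takes the anchor $v'$ of class $c'$. Then $S_i(w;v')+b_{\ell(c')}\ge S_i(w;v)+b_\ell$. Lemma 4.6 and (1) give
$$\tfrac\eta2|w-v'|^2\ \le\ b_{\ell(c')}-b_\ell+\varphi(\rho_{\ell+1})\ <\ b_{\ell(c')}-b_{\ell+1}.$$
The left side is nonnegative, so $\ell(c')\le\ell$ and hence $c'\le c$. The same inequality gives $\frac\eta2|w-v'|^2<b_{\ell(c')}=\frac\eta4\rho_{\ell(c')}^2$. ∎

**Lemma 4.8.** *If system $j$ is clean at $w$ and at least two bidders are active, then all active bidders choose anchors from the same class.*

*Proof.* We begin with an observation. Let $\ell\le c^*L+1$ and $|I|\ge2$, and suppose that $\operatorname{dist}(w_{-i},C_i)\le\rho_{\ell+1}$ for all $i\in I$. Then $w$ is within $\rho_\ell/2$ of a point of $E_I$. Hence some class with audience $I$ has an anchor within $\rho_\ell/2+r\le\rho_\ell$ of $w$.

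Let $J$ be the set of active bidders. The observation with $I=J$ and $\ell=c^*L+1$ shows that some class is near $w$. Let $c$ be the first near class.

We claim that $J\subseteq I_c$. Suppose instead that $i_0\in J\setminus I_c$, so that $c$ is not a top class. Put $I=I_c\cup\{i_0\}$. Every $i\in I$ satisfies $\operatorname{dist}(w_{-i},C_i)\le\rho_{\ell(c)+1}$. For $i\in I_c$ this holds because $c$ is near, and for $i_0$ it holds because he is active. By the observation, some class $c'$ with audience $I$ has an anchor within $\rho_{\ell(c)}$ of $w$. Its audience is larger than $I_c$, so $c'<c$ and $\rho_{\ell(c)}\le\rho_{\ell(c')+1}$. Thus $c'$ is near, contradicting the choice of $c$.

Lemma 4.7 now applies to every active bidder. Each one chooses from a class $c'\le c$ that is not far. Since the system is clean, that class is near, and therefore $c'=c$. ∎

*Proof of Proposition 4.5.* Let $y^j,q^j$ be the allocations and prices chosen in system $j$, and let $y,q$ be their averages over $j$. The menus are finite and have Borel prices, so these maps are Borel. They are bounded because active bidders have bounded contexts. Since $\eta H\le\varepsilon$, we have $0\le y^j\le(1+\varepsilon)\mathbf 1$.

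*Incentives.* Each menu depends only on the context, and the bidder takes a best option. This gives the first inequality in each system, and hence for the average. The null option is always present, and every price is at least $-b_1\ge-\varphi(\rho_1)\ge-\varepsilon$. Hence $0\le U_i(0,w_{-i})\le\varepsilon$.

*Near feasibility.* Fix $w$. For a given class $c$, the intervals $(\rho_{\ell(c)+1},\rho_{\ell(c)}]$ are disjoint for different $j$. So each class spoils at most one system, and the fraction $f$ of systems that are not clean at $w$ satisfies $f\le c^*/L\le\varepsilon$.

In a clean system, $y^j(w)\le z^j+2\varepsilon\mathbf 1$ for some $z^j\in X$. Indeed, if at least two bidders are active, take $z^j$ to be any point of the cell of the common class in Lemma 4.8. If only one bidder is active and he chooses an anchor $v$, take $z^j=x(v)$. If nothing is allocated, take $z^j=0$.

For systems that are not clean, put $z^j=0$. The average $z$ of the $z^j$ lies in $X$, and
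$$y(w)\le z+\big(2\varepsilon(1-f)+(1+\varepsilon)f\big)\mathbf 1\le z+3\varepsilon\mathbf 1 .$$

*Agreement near $K$.* Let $v\in K$ and $|w-v|\le r$. All bidders are active at $w$. The top class containing $v$ has an anchor within $2r\le\rho_{c^*L+1}$ of $w$, so it is near in every system.

By Lemma 4.7, in every system each bidder $i$ chooses an anchor $v'$ of a top class, with $|w-v'|\le\rho_1$. Thus $v'\in K$ and $|v-v'|\le2\rho_1$. His allocation is within $\varepsilon+\eta H\le2\varepsilon$ of $x_i(v)$ in every coordinate. His price minus $p_i(v')$ lies between $-b_1\geq-\varepsilon$ and $\frac\eta2dH^2+\varphi(\rho_1)\le\frac32\varepsilon$. So his price is within $3\varepsilon$ of $p_i(v)$. Averaging over $j$ preserves these bounds. ∎

### 4.4 Proof of Theorem 2

Take $K$ and $H$ from Section 4.2, and apply Proposition 4.5. Below, $O(\varepsilon)$ hides constants that depend only on $d$, $H$ and $\kappa$.

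Let $\zeta$ be a smooth probability density supported on the ball of radius $r$ in $\mathbb R^d$. Define
$$\bar U_i(w)=\int U_i(w+h)\,\zeta(h)\,dh,\qquad \bar y(w)=\int y(w+h)\,\zeta(h)\,dh .$$
The functions $\bar U_i$ are smooth. The incentive property says that
$$U_i(t,w_{-i})\ge U_i(w)+(t-w_i)\cdot y_i(w),$$
and this inequality is preserved by averaging over translations. Hence $\bar U_i$ is convex in $w_i$ and $\nabla_i\bar U_i=\bar y_i$.

The set of vectors dominated by a point of $X+3\varepsilon\mathbf 1$ is closed and convex. So for every $w$ there is $z\in X$ with $0\le\bar y(w)\le z+3\varepsilon\mathbf 1$.

Now let $v\in K$. By agreement near $K$ and $r\le\varepsilon$, we have $\bar y(v)=x(v)+O(\varepsilon)$ and
$$v_i\cdot\bar y_i(v)-\bar U_i(v)=\int\big(q_i(v+h)-h_i\cdot y_i(v+h)\big)\zeta(h)\,dh=p_i(v)+O(\varepsilon).$$
Also $\bar U_i(0,v_{-i})=O(\varepsilon)$, since $U_i$ is $2\sqrt d$-Lipschitz in $w_i$ and lies in $[0,\varepsilon]$ at $w_i=0$.

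Put $\sigma=\varepsilon/(d(H+2))$. By the Weierstrass theorem for derivatives, there are polynomials $f_i$ such that $f_i-\bar U_i$ and its partial derivatives of order at most two are bounded by $\sigma$ on $[0,H]^d$. Let $\lambda=\kappa/(\kappa+4\varepsilon)$, and define
$$g_i(v)=\lambda\Big(f_i(v)-f_i(0,v_{-i})+d\sigma\big(\mathbf 1\cdot v_i+\tfrac12|v_i|^2\big)\Big).$$

We check Definition 4.1. The Hessian of $f_i$ in $v_i$ has eigenvalues at least $-d\sigma$, so $g_i$ is convex in $v_i$. Clearly $g_i(0,v_{-i})=0$. On the box we have $0\le\nabla_ig_i\le\lambda(\bar y_i+\varepsilon\mathbf 1)$. The vector of these gradients is therefore at most
$$\lambda(z+4\varepsilon\mathbf 1)=\lambda z+(1-\lambda)\kappa\mathbf 1\in X,$$
and it lies in $X$ by downward closure. Thus $g\in\mathcal P(H,k)$ for some $k$.

For $v\in K$, the estimates above give $\nabla_ig_i(v)=x_i(v)+O(\varepsilon)$ and
$$v_i\cdot\nabla_ig_i(v)-g_i(v)=\lambda\Big(v_i\cdot\nabla_if_i(v)-f_i(v)+f_i(0,v_{-i})+\tfrac{d\sigma}2|v_i|^2\Big)=p_i(v)+O(\varepsilon).$$
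Since $K$ and $H$ were fixed before $\varepsilon$, taking $\varepsilon$ small enough proves the theorem. ∎

## 5 Learning to Maximize Revenue under Arbitrary Correlation

### 5.1 The Algorithm

For $g\in\mathcal P(H,k)$, let $R_g(v)$ be the total payment of its auction if $v\in[0,H]^d$, and $0$ otherwise. The revenue of the auction is at least $\mathbb E_\mu R_g$. Let $\mathcal P_k$ be the disjoint union of the sets $\mathcal P(H,k)$ over $H\le k$.

> **Algorithm 1.**
>
> **Input:** $N$ samples from $\mu$.
>
> **Step 1.** Let $k$ be the largest integer with $(k+1)^{d+4}\le\sqrt N$. If $k<1$, output the auction that sells nothing.
>
> **Step 2.** Find $g\in\mathcal P_k$ for which the sample average of $R_g$ is within $1/N$ of its supremum over $\mathcal P_k$.
>
> **Step 3.** Output the polynomial auction of $g$.

For each $H$, Step 2 maximizes a linear function over a finite-dimensional convex set. To make the algorithm measurable, we take the first suitable $g$ in a fixed countable dense subset of $\mathcal P_k$.

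Let $\Delta_N$ be the supremum, over $g\in\mathcal P_k$, of the absolute difference between the sample average of $R_g$ and $\mathbb E_\mu R_g$.

**Lemma 5.1.** *For every $\mu$, almost surely $\Delta_N\to0$.*

This is a routine uniform convergence bound, and we prove it in Appendix B.

*Proof of Theorem 3.* Put $V_k=\sup_{g\in\mathcal P_k}\mathbb E_\mu R_g$. This sequence is nondecreasing, and by Lemma 4.2 it is at most $\mathrm{OPT}(\mu)$.

Take any truthful auction on a domain of full measure, and write $P=\sum_ip_i$. For all $M,\delta,\gamma>0$, Theorem 2 provides a set $K$ and a polynomial auction $g$ with
$$\mathbb E_\mu R_g\ \ge\ \int_KP\,d\mu-n\gamma\ \ge\ \mathbb E_\mu\min\{P,M\}-M\delta-n\gamma .$$
Letting $\gamma,\delta\to0$ and then $M\to\infty$ shows that $V_k\to\mathrm{OPT}(\mu)$, whether or not this value is finite.

The output of Algorithm 1 is truthful, so its revenue is at most $\mathrm{OPT}(\mu)$. Its revenue is also at least $V_k-2\Delta_N-1/N$. Since $k\to\infty$ as $N\to\infty$, Lemma 5.1 gives almost sure convergence. Revenues are nonnegative, so Fatou's lemma gives convergence in expectation. ∎

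### 5.2 No Rate of Convergence

*Proof of Theorem 4.* Choose $N_1<N_2<\cdots$ such that $a_N\le4^{-\ell}$ for all $N\ge N_\ell$. Define probabilities $\pi_1,\pi_2,\dots$ by taking, for each $\ell\ge1$, a block of $N_{\ell+1}$ atoms of mass $2^{-\ell}/N_{\ell+1}$ each. Let
$$m_N=\sum_j\pi_j(1-\pi_j)^N$$
be the expected mass of the atoms missed by a sample of size $N$. For $N_\ell\le N<N_{\ell+1}$, block $\ell$ alone gives $m_N\ge2^{-\ell-1}\ge2^{\ell-1}a_N$. Hence $m_N/a_N\to\infty$.

For $\xi\in\{\frac12,1\}^{\mathbb N}$, let $\mu_\xi$ put mass $\pi_j$ on the profile $(\xi_j,\frac1{8j})$. The second bid identifies $j$, so the seller can offer bidder 1 the price $\xi_j$. This extracts the full welfare, so $\mathrm{OPT}(\mu_\xi)=\sum_j\pi_j\xi_j$. For any truthful auction, define its *loss* at atom $j$ to be $\xi_j$ minus the revenue there. The loss lies in $[0,1]$.

Fix a truthful auction and the second bid $\frac1{8j}$. Let $\alpha$ and $\alpha'$ be the allocations of bidder 1 at the values $\frac12$ and $1$. He pays at most $\alpha/2$ at value $\frac12$, and by truthfulness at most $\alpha'-\alpha/2$ at value $1$. These payments average at most $\frac12$, and bidder 2 pays at most $\frac18$. For a uniformly random $\xi_j$, the expected loss is therefore at least $\frac34-\frac12-\frac18=\frac18$.

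Let $\Lambda_N(\xi)$ be the learner's expected $\pi$-weighted loss on the atoms missed by the sample. Then $0\le\Lambda_N\le m_N$, and the learner's expected revenue is at most $\mathrm{OPT}(\mu_\xi)-\Lambda_N(\xi)$.

Draw the coordinates of $\xi$ independently and uniformly. If atom $j$ is missed, the output is independent of $\xi_j$, so $\mathbb E_\xi\Lambda_N\ge m_N/8$. By the reverse Fatou lemma, some $\xi$ satisfies $\limsup_N\Lambda_N(\xi)/m_N\ge\frac18$. For this $\xi$, we have $\Lambda_N(\xi)>a_N$ for infinitely many $N$. ∎

## References

[ACLS22] M. Albert, V. Conitzer, G. Lopomo, P. Stone. Mechanism design for correlated valuations: Efficient methods for revenue maximization. *Operations Research*, 2022.

[BCD20] J. Brustle, Y. Cai, C. Daskalakis. Multi-item mechanisms without item-independence: Learnability via robustness. *EC*, 2020.

[BFN24] M. Babaioff, A. Frey, N. Nisan. Learning to maximize gains from trade in small markets. arXiv:2401.11596, 2024.

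[CR14] R. Cole, T. Roughgarden. The sample complexity of revenue maximization. *STOC*, 2014.

[CSD23] M. Curry, T. Sandholm, J. Dickerson. Differentiable economics for randomized affine maximizer auctions. *IJCAI*, 2023.

[Dev82] L. Devroye. Any discrimination rule can have an arbitrarily bad probability of error for finite sample size. *IEEE Transactions on Pattern Analysis and Machine Intelligence*, 1982.

[DFN+24] P. Dütting, Z. Feng, H. Narasimhan, D. C. Parkes, S. S. Ravindranath. Optimal auctions through deep learning: Advances in differentiable economics. *Journal of the ACM*, 2024.

[FHHK14] H. Fu, N. Haghpanah, J. Hartline, R. Kleinberg. Optimal auctions for correlated buyers with sampling. *EC*, 2014.

[FKKV13] A. Fiat, A. Karlin, E. Koutsoupias, A. Vidali. Approaching utopia: Strong truthfulness and externality-resistant mechanisms. *ITCS*, 2013.

[GHZ19] C. Guo, Z. Huang, X. Zhang. Settling the sample complexity of single-parameter revenue maximization. *STOC*, 2019.

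[GLC26] M. Guo, J. Liu, V. Conitzer. Extending Myerson's optimal auctions to correlated bidders via neural network interpolation. arXiv:2610.24240, 2026.

[GW21] Y. A. Gonczarowski, S. M. Weinberg. The sample complexity of up-to-ε multi-dimensional revenue maximization. *Journal of the ACM*, 2021.

[HKMV26] S. Hanneke, A. Kalavasis, S. Moran, G. Velegkas. On the learning curves of revenue maximization. arXiv:2604.26922, 2026.

[HM85] D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *Journal of the ACM*, 1985.

[McD89] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.

[Roc87] J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics*, 1987.

[Sto77] C. J. Stone. Consistent nonparametric regression. *Annals of Statistics*, 1977.

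[WJP24] T. Wang, Y. Jiang, D. C. Parkes. GemNet: Menu-based, strategy-proof multi-bidder auctions through deep learning. *EC*, 2024.

## A Missing Proofs From Section 4

*Proof of Lemma 4.2.* Fix a bidder $i$ and a context. If another bidder bids outside his box, then bidder $i$ receives and pays nothing, whatever he reports.

Otherwise his menu consists of the outcomes of the reports in $[0,H]^{d_i}$, and he receives a best one. Inside the box this follows from convexity, and outside it holds by definition. The report $0$ has price $0$, so his utility is nonnegative. Convexity gives
$$0=g_i(0,v_{-i})\ge g_i(v)-v_i\cdot\nabla_ig_i(v),$$
so his payment is nonnegative.

Feasibility follows from condition 3 of Definition 4.1 and downward closure. The lexicographically first maximizer of a jointly continuous function over a compact box is Borel in the parameters, so the auction is Borel. Finally, on the box the total payment is at most $v\cdot x(v)\le dH$. ∎

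*Proof of Lemma 4.3.* We use Lusin's theorem in the following form. Given a finite Borel measure on a Borel subset of a Euclidean space and a Borel map into a separable metric space, the map is continuous on some compact set whose complement has arbitrarily small measure.

By inner regularity of the marginals, choose compact sets $Q_i\subseteq T_i$ with $\mu(Q)\ge1-\delta/3$. Fix $i$, and let $t_1,t_2,\dots$ be a dense sequence in $Q_i$. Apply Lusin's theorem to the map $a\mapsto(u_i(t_j,a))_{j\ge1}$ on $\prod_{j\ne i}Q_j$, with the distribution of $v_{-i}$. We obtain a compact set $C_i$, omitting mass at most $\delta/(3n)$, on which every function $u_i(t_j,\cdot)$ is continuous.

By truthfulness, $u_i(\cdot,a)$ is $\sqrt d$-Lipschitz for every context $a$. Hence $u_i$ is jointly continuous on $Q_i\times C_i$.

The set $\{v\in Q:v_{-i}\in C_i\text{ for all }i\}$ has measure at least $1-2\delta/3$. Applying Lusin's theorem to $(x,p)$ on this set gives $K$. ∎

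## B Missing Proofs From Section 5

*Proof of Lemma 5.1.* Fix $H\le k$. The functions $R_g$ with $g\in\mathcal P(H,k)$ take values in $[0,dk]$. They lie in the linear space of polynomials of degree at most $k$ multiplied by the indicator of $[0,H]^d$. This space has dimension at most $(k+1)^d$.

Choose $e_1,\dots,e_D$ in this space that are orthonormal in $L^2(\mu)$ and span it modulo the functions that vanish $\mu$-almost everywhere. The latter functions form a finite-dimensional space, so almost surely they all vanish on the sample.

Let $Z_j$ be the sample average of $e_j$ minus its mean, so that $\mathbb EZ_j^2\le1/N$. The coefficient vector of $R_g$ in this basis has norm at most $dk$. By Cauchy–Schwarz, the sample average of every $R_g$ is within $dk\,(\sum_jZ_j^2)^{1/2}$ of its mean. Taking expectations and summing over $H\le k$ gives
$$\mathbb E\Delta_N\le dk^2\sqrt{(k+1)^d/N}\le dN^{-1/4},$$
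by the choice of $k$.

McDiarmid's inequality [McD89] states that if changing one of $N$ independent variables changes a function by at most $c$, then the function exceeds its mean by $t$ with probability at most $\exp(-2t^2/(Nc^2))$. For $\Delta_N$ we may take $c=dk/N$, and $k\le N^{1/10}$. Therefore
$$\Pr\big[\Delta_N>(d+1)N^{-1/4}\big]\le\exp\big(-2N^{3/10}/d^2\big).$$
These probabilities are summable, so the Borel–Cantelli lemma completes the proof. ∎
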